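# A short proof of the rectifiable slices theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** White proved that a finite-mass flat chain, with coefficients in any complete normed abelian group, is rectifiable if and only if almost all of its 0-dimensional coordinate slices are rectifiable. We give a short proof in full generality. An explicit formula expresses the coordinates of the atoms of the slices as values of countably many real-valued BV functions. A cone construction shows that the slices control the mass. Neither the deformation theorem nor metric-space-valued BV functions are used.

## 1. Introduction

Let $G$ be a complete normed abelian group. Chains are flat chains in $\mathbb R^N$ with coefficients in $G$, in the sense of Fleming [Fl]. Compact support is not required.

A finite-mass chain $A$ *lives on* a Borel set $S$ if $A=A\llcorner S$. A set is *countably $k$-rectifiable* if it is covered by countably many Lipschitz images of $\mathbb R^k$; for $k=0$ this means that it is countable. A finite-mass $k$-chain is *rectifiable* if it lives on a countably $k$-rectifiable Borel set.

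For $I\subset\{1,\dots,N\}$, let $\pi_I(z)=(z_i)_{i\in I}$, and let $A_{I,x}$ be the slice of $A$ by the plane $\pi_I^{-1}(x)$.

**Theorem** (White [W1]). *A flat $k$-chain $A$ of finite mass is rectifiable if and only if, for every $I$ with $|I|=k$, the $0$-chain $A_{I,x}$ is rectifiable for almost every $x\in\mathbb R^k$.*

The case $k=0$ is a tautology, so we assume $1\le k\le N$.

### Previous proofs

White first uses his deformation theorem [W2] to show that a chain with vanishing slices is zero. He then selects an atom in each slice and applies Lusin's theorem to obtain a continuous graph. He proves this graph rectifiable by a separate analysis of 1-chains and a theorem on approximate partial derivatives.

The standard shorter approach rests on an observation of Jerrard and Soner [JS]: the slices of a normal current form a BV map with values in a space of 0-currents. Ambrosio and Kirchheim [AK, §§7–8] combine this with a theory of metric-space-valued BV maps, and then compare nearby slices to match up their atoms. See also Jerrard [J] for integer multiplicities, De Lellis [DL] for real flat chains, and De Pauw and Hardt [DH] for the extension of the theory to $G$-chains in metric spaces.

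For real currents, differential forms show at once that the slices control the mass. For general $G$ this is a separate difficulty. Goldman and Merlet [GM] prove it using the deformation theorem. Ambrosio and Wenger [AW, Theorem 3.7] prove that normal chains mod $p$ with vanishing slices are zero, by cutting them up and applying an isoperimetric inequality.

Two recent arguments treat related special cases. Tasso [T] proves rectifiability for discrete groups, still using White's theorem on vanishing slices. Del Nin [DN] derives boundary rectifiability and compactness for integral currents from De Giorgi's structure theorem for integer-valued BV functions.

### What is new

The contribution is the proof. It consists of direct arguments for the following two statements, valid for every finite-mass $k$-chain $A$.

**Proposition A.** $\displaystyle \mathbf M(A)\le k!\,(2\sqrt N)^k\sum_{|I|=k}\int \mathbf M(A_{I,x})\,dx.$

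**Proposition B.** *If $|I|=k$, there is a countably $k$-rectifiable Borel set that contains all the atoms of $A_{I,x}$ for almost every $x$.*

Proposition A is known, even with constant 1 [GM]. We prove it by cutting the chain into small cubes and replacing each piece by the cone over its boundary. This is in the spirit of [AW], but needs no isoperimetric inequality.

The main new point is formula (5), which proves Proposition B. It gives the position of an atom *exactly*, as the value of an ordinary BV function defined on all of $\mathbb R^k$. Its BV bound is a scalar form of the Jerrard–Soner observation. No atoms have to be selected or matched between slices.

Beyond Fleming's basic constructions, we use only textbook analysis: Lebesgue differentiation, Lipschitz extension, and, for the easy implication, the area formula. No result of [W1] or [W2] is assumed. Section 2 supplies the routine background, including the properties of slices, and §§3–5 contain the proof.

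## 2. Background

Flat chains form the completion of the polyhedral chains under the norm
$$\mathcal F(P)=\inf\{\mathbf M(R)+\mathbf M(S): P=R+\partial S,\ R,S\text{ polyhedral}\}.$$
We say $P_n\to A$ *rapidly* if $\sum\mathcal F(P_n-A)<\infty$. A chain $T$ is *normal* if $\mathbf M(T)+\mathbf M(\partial T)<\infty$. We use the following foundational facts [Fl, §§2–6].

**(F1) Mass.** The boundary operator is continuous. Mass is subadditive and lower semicontinuous, and $\mathcal F(R+\partial S)\le \mathbf M(R)+\mathbf M(S)$. Every $A$ is a limit of polyhedral chains $P_n$ with $\mathbf M(P_n)\to\mathbf M(A)$.

**(F2) Restriction.** For finite-mass $A$ and Borel $S$, the restriction $A\llcorner S$ is additive in $A$ and countably additive in $S$. The set function $\mu_A(S)=\mathbf M(A\llcorner S)$ is a finite Borel measure. If polyhedral chains $P_n$ converge rapidly to $A$, then $P_n\llcorner\{z_i>t\}\to A\llcorner\{z_i>t\}$ for almost every $t$.

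**(F3) Support.** A finite-mass chain lives on a closed set $K$ if and only if it is a limit of polyhedral chains $P_n$ lying within distance $1/n$ of $K$.

**(F4) Cones and prisms.** Consider limits of polyhedral chains lying in the ball of center $v$ and radius $r$. On these, the cone $c$ with vertex $v$ is a continuous homomorphism with $\mathbf M(cA)\le r\mathbf M(A)$. In positive dimensions, $A=\partial cA+c\,\partial A$. Likewise, the homotopy formula for the translation $\tau_h$ gives, for normal $T$,
$$\mathcal F(T-\tau_hT)\le |h|\,\big(\mathbf M(T)+\mathbf M(\partial T)\big).$$

### Zero-dimensional chains

The sum of coefficients $\chi(\sum g_i[p_i])=\sum g_i$ vanishes on boundaries and is bounded in norm by the mass. It therefore extends to a translation-invariant homomorphism from flat 0-chains to $G$, with
$$|\chi(B)|\le\mathcal F(B)\le\mathbf M(B).$$
In the setting of (F4), the polyhedral identity $\partial cB=B-\chi(B)[v]$ passes to the limit. Hence
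$$\mathcal F\big(B-\chi(B)[v]\big)\le r\,\mathbf M(B).\tag{1}$$
Letting $r\to0$ shows that a finite-mass 0-chain living on $\{p\}$ has the form $g[p]$. Thus every finite-mass 0-chain $B$ satisfies
$$|\chi(B\llcorner\{p\})|=\mu_B(\{p\}).\tag{2}$$
We call $p$ an *atom* of $B$ if this number is positive.

### Slices

Let $P$ be a polyhedral chain of dimension at least $|I|$. The slice $P_{I,x}=P\cap\pi_I^{-1}(x)$ is defined for almost every $x$. It is additive in $P$, commutes with $\partial$ up to sign, and satisfies $\int\mathbf M(P_{I,x})\,dx\le\mathbf M(P)$. Consequently $\int\mathcal F(P_{I,x})\,dx\le\mathcal F(P)$.

So if $P_n\to A$ rapidly, then $(P_n)_{I,x}$ converges for almost every $x$. As in [W1], the limit is by definition $A_{I,x}$. Interlacing two sequences shows that it is independent of the sequence, up to a null set of $x$. It is measurable in $x$, being an almost everywhere limit of piecewise continuous maps. We write $A_{i,t}$ when $I=\{i\}$.

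**Lemma 1.** *The following hold, with statements about individual slices understood almost everywhere.*

(a) *$\int\mathcal F(A_{I,x})\,dx\le\mathcal F(A)$ and $\int\mathbf M(A_{I,x})\,dx\le\mathbf M(A)$.*

(b) *Slicing is additive and commutes with translations. Slicing successively in the coordinates $i_1,\dots,i_k$ gives, up to sign, the slice with $I=\{i_1,\dots,i_k\}$ if the indices are distinct, and gives $0$ otherwise.*

(c) *If $T$ is normal, then $\partial(T\llcorner\{z_i>t\})=(\partial T)\llcorner\{z_i>t\}\pm T_{i,t}$.*

(d) *If $\mathbf M(A)<\infty$ and $S$ is Borel, then $A_{I,x}$ lives on $\pi_I^{-1}(x)$, and $(A\llcorner S)_{I,x}=A_{I,x}\llcorner S$.*

*Proof.* Part (a) follows from (F1) and Fatou's lemma. Applied to $A-P_n$, it shows that $(P_n)_{I,x}\to A_{I,x}$ rapidly for almost every $x$. Parts (b) and (c) are then limits of the corresponding polyhedral identities, using (F2) for (c).

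By (F3), $A_{I,x}$ lives on $\pi_I^{-1}(x)$, and if $A$ lives on a compact set, so does $A_{I,x}$. Suppose next that $A$ lives on a Borel set $S$. Choose compact sets $K_m\subset S$ with $\mu_A(S\setminus K_m)\to0$. Then
$$\mu_{A_{I,x}}(S^c)\le\mathbf M\big((A-A\llcorner K_m)_{I,x}\big),$$
and the right side tends to $0$ in $L^1$ by (a). So $A_{I,x}$ lives on $S$. For general $A$, the two terms of
$$A_{I,x}=(A\llcorner S)_{I,x}+(A\llcorner S^c)_{I,x}$$
therefore live on $S$ and $S^c$ respectively. This proves (d). ∎

The next reduction is standard; compare [W1, 5.2].

**Lemma 2.** *Let $A$ be a finite-mass $k$-chain and let $\eta>0$. Then $A=T+C$, where $T$ is normal, $\mathbf M(C)<\eta$, and $C$ lives on a countable union of $k$-planes.*

*Proof.* Take polyhedral $P_n\to A$ with $\sum\mathcal F(P_{n+1}-P_n)<\eta$. Write $P_{n+1}-P_n=R_n+\partial S_n$, with $R_n,S_n$ polyhedral and $\sum\mathbf M(R_n)<\eta$. Put $C=\sum R_n$. Then $\partial C=\partial A-\partial P_1$, so $T=A-C$ has boundary $\partial P_1$. ∎

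Finally, we recall the classical Lusin property of BV functions (see [AFP]), with its proof.

**Lemma 3.** *Let $u:\mathbb R^k\to\mathbb R^N$ be bounded and measurable, with*
$$\int|u(x+h)-u(x)|\,dx\le L|h|\quad\text{for all }h.$$
*Then there is a countably $k$-rectifiable Borel set containing $u(x)$ for almost every $x$.*

*Proof.* The difference quotients are bounded in $L^1$, so $Du$ is a finite measure. Let $U(x,r)=\int u(x+ry)\rho(y)\,dy$, where $\rho$ is a smooth probability density supported in the unit ball. Differentiation gives
$$|D_xU(x,r)|,\ |\partial_rU(x,r)|\ \le\ \|\rho\|_\infty\, r^{-k}|Du|(B_r(x)).$$
Let $E_n$ be the set of $x$ such that $U(x,r)\to u(x)$ as $r\to0$ and $|Du|(B_r(x))\le nr^k$ for all $r>0$. By Lebesgue differentiation, the sets $E_n$ cover almost all of $\mathbb R^k$.

For $x,x'\in E_n$ and $r=|x-x'|$, integrate along the three segments
$$(x,0)\to(x,r)\to(x',r)\to(x',0).$$
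On the middle segment the relevant balls lie in $B_{2r}(x)$. We obtain
$$|u(x)-u(x')|\le(2+2^k)\,n\,\|\rho\|_\infty|x-x'|.$$
Extend each $u|_{E_n}$ to a Lipschitz map on $\mathbb R^k$. The union of the images is $\sigma$-compact and has the required property. ∎

## 3. The slices control the mass

For a finite-mass chain $A$ of positive dimension, put
$$\sigma_i(A)=\int\mathbf M(A_{i,t})\,dt,\qquad \sigma(A)=\sum_{i=1}^N\sigma_i(A).$$
By Lemma 1, $\sigma_i$ is subadditive, $\sigma_i\le\mathbf M$, and $S\mapsto\sigma_i(A\llcorner S)$ is countably additive.

**Lemma 4.** *Let $T$ be a normal $k$-chain and let $\varepsilon>0$. There is a countable partition of $\mathbb R^N$ into cubes $Q=\prod_j(a_j,a_j+\varepsilon]$ such that*
$$\sum_Q\mathbf M\big(\partial(T\llcorner Q)\big)\le\mathbf M(\partial T)+\frac2\varepsilon\,\sigma(T).$$
*In particular, each $T\llcorner Q$ is normal.*

*Proof.* The average over $s\in(0,\varepsilon)$ of $\sum_{t\in s+\varepsilon\mathbb Z}\mathbf M(T_{1,t})$ is $\sigma_1(T)/\varepsilon$. Choose $s$ so that the sum is at most this average and Lemma 1(c) holds at every $t\in s+\varepsilon\mathbb Z$. Cut $T$ along these hyperplanes $z_1=t$. Each slice appears in the boundaries of two pieces, so the total boundary mass increases by at most $2\sigma_1(T)/\varepsilon$.

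Now cut each slab in the second coordinate, choosing its own shift $s$, and continue through all $N$ coordinates. Since $\sigma_i$ is additive over the pieces, step $i$ adds at most $2\sigma_i(T)/\varepsilon$. ∎

**Proof of Proposition A.** Let $T$ be normal, and take the partition of Lemma 4. Let $c_Q$ be the cone from the center of $Q$, and put
$$U=\sum_Qc_Q(T\llcorner Q),\qquad V=\sum_Qc_Q\,\partial(T\llcorner Q).$$
By (F3) and (F4) with $r=\sqrt N\varepsilon$, both series converge in mass, $T=\partial U+V$, and
$$\mathbf M(U)\le\sqrt N\varepsilon\,\mathbf M(T),\qquad \mathbf M(V)\le\sqrt N\varepsilon\,\mathbf M(\partial T)+2\sqrt N\,\sigma(T).$$
Thus $V\to T$ as $\varepsilon\to0$, and lower semicontinuity gives $\mathbf M(T)\le2\sqrt N\sigma(T)$.

Normal chains are dense in mass by Lemma 2, and $\sigma$ is continuous in mass. So every finite-mass chain $A$ of positive dimension satisfies
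$$\mathbf M(A)\le2\sqrt N\sum_{i=1}^N\int\mathbf M(A_{i,t})\,dt.$$
Apply this inequality $k$ times and use Lemma 1(b). ∎

## 4. The atoms are values of BV functions

The idea is to sweep a half-space across a cube in which a slice has one heavy atom and little other mass. The sum of coefficients in the half-space is large exactly as long as the half-space contains the atom. Measuring how long it stays large gives a coordinate of the atom.

**Proof of Proposition B.** Fix $I$, drop it from the notation, and identify $\mathbb R^k$ with the corresponding coordinate plane.

Write $A=T+C$ as in Lemma 2. For almost every $x$, each atom of $A_x$ is an atom of $T_x$ or of $C_x$. By Lemma 1(d), the atoms of $C_x$ lie in a fixed countable union of $k$-planes. So it suffices to treat the normal chain $T$.

*Step 1: a translation estimate.* Let $W$ be any normal $k$-chain and let $h\in\mathbb R^k$. Since $\chi(W_x)=\chi((\tau_hW)_{x+h})$ and $|\chi|\le\mathcal F$, Lemma 1(a) and (F4) give
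$$\int|\chi(W_{x+h})-\chi(W_x)|\,dx\le\mathcal F(W-\tau_hW)\le|h|\big(\mathbf M(W)+\mathbf M(\partial W)\big).\tag{3}$$

*Step 2: the functions.* Fix $\delta>0$ and a cube $Q=\prod_j(a_j,a_j+\varepsilon]$ such that $T\llcorner Q$ is normal. Put $Q_{j,t}=Q\cap\{z_j>t\}$. Lemma 1(a) and (c), applied to $T\llcorner Q$, show that
$$L_j:=\int_{a_j}^{a_j+\varepsilon}\Big(\mathbf M(T\llcorner Q_{j,t})+\mathbf M\big(\partial(T\llcorner Q_{j,t})\big)\Big)\,dt<\infty.\tag{4}$$

Let $\psi$ equal $0$ on $[0,\delta]$, equal $1$ on $[2\delta,\infty)$, and be affine in between. Define $u=u^{Q,\delta}:\mathbb R^k\to\mathbb R^N$ almost everywhere by
$$\boxed{\;u_j(x)=a_j+\int_{a_j}^{a_j+\varepsilon}\psi\big(|\chi(T_x\llcorner Q_{j,t})|\big)\,dt.\;}\tag{5}$$
For each $t$, Lemma 1(d) gives $T_x\llcorner Q_{j,t}=(T\llcorner Q_{j,t})_x$ for almost every $x$. The integrand is therefore measurable in $x$. It is right-continuous in $t$ whenever $\mathbf M(T_x)<\infty$, so it is jointly measurable.

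Apply (3) to $W=T\llcorner Q_{j,t}$ and integrate in $t$. Since $\psi$ is $1/\delta$-Lipschitz,
$$\int|u_j(x+h)-u_j(x)|\,dx\le\frac{L_j}{\delta}\,|h|.$$
By (4) and Lemma 3, there is a countably $k$-rectifiable Borel set $Z^{Q,\delta}$ containing $u^{Q,\delta}(x)$ for almost every $x$.

*Step 3: the functions locate the atoms.* Suppose that $\mathbf M(T_x)<\infty$ and that $p\in Q$ satisfies
$$\mu_{T_x}(\{p\})\ge3\delta,\qquad \mu_{T_x}(Q\setminus\{p\})\le\delta.\tag{6}$$
If $t<p_j$, then $p\in Q_{j,t}$, and (2) gives $|\chi(T_x\llcorner Q_{j,t})|\ge3\delta-\delta=2\delta$. If $t\ge p_j$, then $p\notin Q_{j,t}$, so $|\chi(T_x\llcorner Q_{j,t})|\le\delta$. The integrand in (5) is thus the indicator function of $\{t<p_j\}$, and
$$u^{Q,\delta}(x)=p.$$

Now let $\delta$ range over the positive rationals, and let $Q$ range over the cubes given by Lemma 4 for $\varepsilon=1,\frac12,\frac13,\dots$. Let $Z$ be the union of the countably many sets $Z^{Q,\delta}$. For $x$ outside one null set, $T_x$ has finite mass and all the points $u^{Q,\delta}(x)$ lie in $Z$.

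For such an $x$, let $p$ be any atom of $T_x$. Choose a positive rational $\delta\le\mu_{T_x}(\{p\})/3$. As $\varepsilon\to0$, the cube $Q$ containing $p$ satisfies $\mu_{T_x}(Q\setminus\{p\})\to0$. So (6) holds for some $Q$, and $p=u^{Q,\delta}(x)\in Z$. ∎

## 5. Proof of the theorem

Suppose that almost all 0-dimensional coordinate slices of $A$ are rectifiable. Each such slice lives on its set of atoms. Let $Z$ be the union, over all $I$ with $|I|=k$, of the sets given by Proposition B. By Lemma 1(d),
$$(A\llcorner Z^c)_{I,x}=A_{I,x}\llcorner Z^c=0$$
for every such $I$ and almost every $x$. Proposition A gives $A\llcorner Z^c=0$. Hence $A$ is rectifiable.

Conversely, suppose that $A$ lives on a Borel set $Z\subset\bigcup_mf_m(\mathbb R^k)$, with each $f_m$ Lipschitz. By the area formula, almost every fiber of $\pi_I\circ f_m:\mathbb R^k\to\mathbb R^k$ is countable. So $Z\cap\pi_I^{-1}(x)$ is countable for almost every $x$. By Lemma 1(d), $A_{I,x}$ lives on this set for almost every $x$, and is therefore rectifiable. ∎

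## Appendix: the criterion on the coefficient group

This appendix is not part of the proof above. It derives White's main application, essentially by his argument [W1, §7], to show that it needs no further machinery.

**Corollary.** *Let $0\le k<N$. Every finite-mass $k$-chain in $\mathbb R^N$ is rectifiable if and only if $G$ contains no nonconstant continuous path of finite length.*

*Proof.* Suppose there is no such path. By the theorem, it suffices to show that every finite-mass 0-chain $B$ is rectifiable. After removing the atoms, we must show that $B=0$ when $B$ has no atoms.

Fix a Borel injection $\varphi:\mathbb R^N\to(0,1)$. For any Borel set $S$, the path $t\mapsto\chi(B\llcorner(S\cap\{\varphi\le t\}))$ is continuous and has length at most $\mathbf M(B)$. It joins $0$ to $\chi(B\llcorner S)$, so $\chi(B\llcorner S)=0$. Summing (1) over a grid of side $\varepsilon$ gives $\mathcal F(B)\le\sqrt N\varepsilon\,\mathbf M(B)$. Hence $B=0$.

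Conversely, let $\gamma:[0,\ell]\to G$ be a nonconstant path parametrized by arc length. Let $D$ be the unit $k$-cube in the coordinates $I=\{2,\dots,k+1\}$, and put
$$P_n=\sum_{j=1}^{2^n}\big(\gamma(t_j)-\gamma(t_{j-1})\big)[D+t_je_1],\qquad t_j=j\ell2^{-n}.$$
Then $\mathbf M(P_n)\le\ell$, and $\mathcal F(P_{n+1}-P_n)=O(2^{-n})$ by (F4). So $P_n$ converges rapidly to a finite-mass chain $A$. By (F2) and right-continuity, for almost every $x\in D$,
$$\chi(A_{I,x}\llcorner\{z_1>t\})=\pm\big(\gamma(\ell)-\gamma(t)\big)\qquad(0\le t<\ell).$$
If such a slice were rectifiable, continuity of $\gamma$ would force its coefficients on each hyperplane $z_1=t$, $0<t<\ell$, to sum to zero. Then $\gamma$ would be constant. So $A$ is not rectifiable. ∎
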